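\documentclass[prl,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Infinite Sequence of Metamagnetic Phases in the Clock Model of Rare-Earth Nickel Boride-Carbides}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the ground state of the three-dimensional four-position clock model with nearest-neighbor bilinear exchange, without a variational approximation. We prove that weak tunneling of single moments preserves the two metamagnetic jumps. Weak tunneling of pairs instead replaces each jump by infinitely many magnetization plateaus, one for every period $n=2,3,\ldots$. All of them exist at the same fixed couplings, and no competing interaction is needed. The angular dependence of the phase boundaries is exact.
\end{abstract}
\maketitle

Neutron scattering has revealed long-period order in HoNi$_2$B$_2$C~\cite{gold}, and its magnetization in a basal-plane field has a plateau at one third of saturation~\cite{can}. Kalatsky and Pokrovsky~\cite{KP} described the rare-earth moments by a four-position clock model. Their two-sublattice variational state gave two transitions, at $h_c/\cos\phi_h$ and $h_c/\sin\phi_h$, and no long-period phase. They suggested that such a phase could come either from RKKY forces or from quantum tunneling. The first possibility was developed with competing couplings between distant layers~\cite{KP2,AT}. The purpose of this article is to examine the second. We show that the answer depends on the kind of tunneling, and that one kind produces every period.

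Quantum fluctuations are known to generate long periods in frustrated models. Harris, Micheletti, and Yeomans~\cite{HMY} found a probably infinite sequence by perturbation theory at large spin. Truong {\em et al.}~\cite{Tr} recently obtained four phases through eighth order in a transverse field. Schulenburg and Richter~\cite{SR} found a series of plateaus in a frustrated chain, using local conservation laws and numerical energies. Rigorous theories of degeneracy lifting~\cite{DFFR,KU} work at finite order and select finitely many phases. Our model is unfrustrated, and our estimates hold uniformly in the period.

Let ${\bf S}=(\sigma^a,\sigma^b)/\sqrt2$, with $\sigma^{a,b}=\pm1$, be the ``hand'' at a site of a simple tetragonal lattice. In the normalization of the variational energy of Ref.~\cite{KP},
\begin{align}
{\cal H}={}&-\frac{K_\parallel}{4}\sum_{\parallel}{\bf S}\cdot{\bf S}'
+\frac{K_\perp}{2}\sum_{\perp}{\bf S}\cdot{\bf S}'-{\bf h}\cdot\sum{\bf S}\nonumber\\
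&-w\sum W_1-t\sum_\perp W_2 .
\label{clock}
\end{align}
Here $\parallel$ and $\perp$ denote nearest neighbors within and between layers, and $0<K_\perp\le K_\parallel$. The field makes an angle $\phi_h$ with the $a$ axis. The operator $W_1$ turns one hand by $\pm\pi/2$. The operator $W_2$ turns two hands by $\pm\pi/2$ each, in all ways that conserve ${\bf S}+{\bf S}'$. Their nonzero matrix elements equal 1. The model analyzed in Ref.~\cite{KP} has $t=0$. The added term represents the off-diagonal part of the interlayer exchange.

A quarter turn reverses exactly one of $\sigma^a,\sigma^b$. Hence ${\cal H}$ is, up to a constant, a sum of two independent Hamiltonians. In terms of hard-core bosons, $\nu=b^\dagger b=(1-\sigma)/2$, each has the form
\begin{align}
H={}&J\sum_\parallel(\nu-\nu')^2+K\sum_\perp\nu\nu'-\mu\sum\nu\nonumber\\
&-w\sum(b+b^\dagger)-t\sum_\perp(b^\dagger b'+b'^\dagger b),
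\label{H}
\end{align}
where $J=K_\parallel/4$, $K=K_\perp$, and $\mu=K-\sqrt2\,x$, with $x=h\cos\phi_h$ or $h\sin\phi_h$. This splitting of the four-state clock is well known~\cite{Suz}, and its Hartree version was noticed in Ref.~\cite{KP2}.

Let $-P(\mu)$ be the ground-state energy of (\ref{H}) per site in infinite volume. The pressure $P$ is convex, the boson density is $dP/d\mu$, and $f(x)=1-2\,dP/d\mu$ is the mean of $\sigma$. The magnetization along the field is exactly
\begin{equation}
M=\frac{f(h\cos\phi_h)\cos\phi_h+f(h\sin\phi_h)\sin\phi_h}{\sqrt2}.
\label{M}
\end{equation}
Each singular point $x_c$ of $f$ thus gives the two lines $x_c/\cos\phi_h$ and $x_c/\sin\phi_h$.

We set $J=1$, so that $0<K\le4$. The letters $c$ and $C$ denote positive absolute constants whose values may change from line to line. There are absolute constants $\epsilon_0,C_0>0$ for which the following statements hold.

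(A) {\em Let $t=0$ and $0<|w|\le\epsilon_0K$. There is a field $h_c=K/\sqrt2+O(|w|)$ such that $f\le1/25$ for $0<x<h_c$ and $f\ge24/25$ for $x>h_c$.}

(B) {\em Let $w=0$, $0<|t|\le\epsilon_0$, and $K\ge C_0t^2$. For every integer $n\ge2$,
\begin{equation}
f(x)=1-2/n
\end{equation}
on an interval of length $\Delta x_n>0$. For $n\ge3$,
\begin{equation}
K(c|t|)^{2(n-2)}\le\Delta x_n\le K(C|t|)^{2(n-2)}.
\label{width}
\end{equation}
On a subinterval obeying the same bounds, the plateau is realized by ferromagnetic layers of which every $n$th is reversed.}

The mechanism of (B) is simple. At $t=\mu=0$ all stackings without adjacent reversed layers are degenerate. In second order, virtual hops lower the energy of an isolated reversed layer by $2t^2/8$ per site. In the antiferromagnet they lower it only by $2t^2/(8+K)$. Reversed layers therefore repel, like the walls of Refs.~\cite{FS,HMY}. At fixed $t$, however, the leading term of perturbation theory need not dominate for large $n$. We shall instead relate $P$ to the probability that two reversed layers touch, and compare these probabilities in different exact ground states.

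We first show that the layers are ordered. Let $\epsilon$ be whichever of $|t|,|w|$ is nonzero. After changing the sign of $b$ on suitable layers, all off-diagonal elements of $H$ are $0$ or $-\epsilon$. Assume $|\mu|\le1/4$. Take $L$ layers, each an $R\times R$ torus with $R$ even, between frozen filled layers at $z=0$ and $z=L+1$. Columns are labeled by $r$. The limit $R\to\infty$ is always taken first.

Choose a normalized ground state $\Psi\ge0$, of energy $E_0$, that is invariant under in-plane translations. It defines a stationary, reversible probability law for trajectories $\nu(\tau)$ in imaginary time, with weight
\begin{equation}
\Psi(\nu_{\rm in})\Psi(\nu_{\rm fin})\,\epsilon^{\#{\rm jumps}}
e^{-\int(H_{\rm diag}-E_0)d\tau}.
\label{weight}
\end{equation}
Let $D_p$ count the bonds with $\nu\ne\nu'$ on an in-plane plaquette $p$. For any set $X$ of such plaquettes,
\begin{equation}
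H-\tfrac12\sum_{p\in X}D_p\ge E_0-\tfrac12|X|.
\label{local}
\end{equation}
To see this, consider the trajectory law at inverse temperature $\beta$. It couples only neighboring columns, so it is reflection positive in vertical planes of sites. For such a law the chessboard estimate~\cite{FILS} states that
\[
\Big\langle\prod_i g_i\Big\rangle\le\prod_i\langle G_i\rangle^{1/{\cal N}}.
\]
Here $g_i\ge0$ depends on the $i$th of the ${\cal N}$ blocks cut out by the planes, and $G_i$ is the product of its reflected copies over all blocks.

Apply this to $\exp(\frac12\int\sum_XD_p\,d\tau)$, with ${\cal N}=R^2$. Each $G_i$ cancels the in-plane coupling in some set $Z_i$ of layers, and $\sum_i|Z_i|=|X|$. The remaining terms involving these layers are at least $-(|\mu|+2\epsilon)R^2|Z_i|$. The rest of $H$ is at least $E_0$, since leaving these layers empty gives a trial state for $H$. Letting $\beta\to\infty$ proves (\ref{local}).

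A cell is a plaquette times an interval $[jA,(j+1)A]$. Call it bad unless its four occupation numbers are equal and constant. A bad cell has $D_p\ge2$ throughout, or else it contains a jump. For each cell in a given set, bound the indicator of the first case by $\exp(\frac12\int D_p\,d\tau-A)$. Bound that of the second by $\lambda^{j-1}$, where $j$ counts the jumps in the cell and $\lambda>1$. A jump belongs to at most eight cells. Estimating the resulting propagators in operator norm with (\ref{local}), we get
\begin{equation}
\Pr(i\mbox{ given cells are bad})\le
\big(e^{-A/2}+\lambda^{-1}e^{C\epsilon A\lambda^8}\big)^i .
\label{cells}
\end{equation}
The bracket can be made as small as we wish by choosing $A$, $\lambda$, and then $\epsilon_0$.

Regard cells as points of a four-dimensional lattice with the maximum norm. Call a random family of cubes {\em thin} if any given distinct cubes, of sides $a_1,a_2,\ldots$, all belong to it with probability at most $\delta^{\sum a_i}$, with $\delta$ small. To {\em merge} a family, link cubes within distance 10 and replace each linked cluster by a smallest cube containing it.

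Merging preserves thinness, with a new $\delta$ that tends to zero with the old one. Indeed, a new cube of side $a$ is spanned by a chain of distinct old cubes with $u=\sum a_i\ge a/11$. Each link can be placed in at most $C(a_i+a_{i+1})^4$ ways, so there are at most $C^u$ such chains. Distinct new cubes use disjoint chains, and each therefore costs at most $\sum_{u\ge a/11}(C\delta)^u$. Let ${\cal F}_1$ be obtained by merging the bad cells, and ${\cal F}_2$ by merging ${\cal F}_1$. We now fix $A$ and $\lambda$ so that both families are sufficiently thin.

In a time window of length of order $R$, all these cubes have sides at most $\sqrt R$, except with probability $e^{-c\sqrt R}$ for large $R$. We discard that event and stay away from the ends of the window. We use the fact that the exterior boundary of a finite connected lattice set is connected, if diagonal neighbors are included in defining the set and its boundary~\cite{Tim}. Two cells of layer $z$ not covered by ${\cal F}_1$ can thus be joined by good cells of that layer, by going around each bad component. All uncovered cells of the layer therefore carry one value $s_z$.

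This value is held by a large majority. Put $\theta=R^{-1/2}$ and sum over the cubes of side at most $\sqrt R$ that meet one layer at one time. Thinness and $e^{\theta a^2}-1\le\theta a^2e^a$ give
\[
\big\langle e^{\theta\sum a_i^2}\big\rangle\le
\exp\Big(\theta R^2\sum_a a^4e^a\delta^a\Big)\le e^{\theta R^2/100}.
\]
Hence at least $49/50$ of every layer has $\nu=s_z$ throughout the window, except with probability smaller than any power of $1/R$.

We call the sequence $s$ of majority values the stacking. Choose any $s$ whose probability stays bounded below along a subsequence of $R$; some $s$ has probability at least $2^{-L}$. Let $\Psi_s$ be the normalized projection of $\Psi$ on this stacking. Since near ties are so rare,
\begin{equation}
\|(H-E_0)\Psi_s\|\to0 .
\label{eig}
\end{equation}
Conditioning on $s$ is equivalent, up to $o(1)$, to putting $\Psi_s$ at both ends of (\ref{weight}). The bound (\ref{cells}) used only operator norms, so it holds for this weight too, with no factor depending on $L$. Finally, use $\Psi_s$ as a trial state at other values of $\mu$. This shows that every limit of its density, as $R\to\infty$ and then $L\to\infty$, is a subgradient of $P$.

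Statement (A) now follows. For $t=0$, close the layers into a ring of even length $L$, which changes none of the estimates. The ground state is unique, and its law is also reflection positive in the layers. Some pair $(s_1,s_2)$ has probability at least $1/4$. By the chessboard estimate, the stacking $s_1s_2s_1s_2\ldots$ has probability at least $4^{-L}$. So for $|\mu|\le1/4$ the derivative $dP/d\mu$, where it exists, is within $1/50$ of $0$, $1/2$, or $1$. By symmetry and convexity it is at most $1/2$ for $x>0$. Moreover, $P$ differs by at most $\epsilon$ from its classical value $\max(0,\mu/2)$ when $\mu\le K$. The derivative must therefore pass from the first range to the second within $|\mu|\le100\epsilon$. Its monotonicity gives (A).

We turn to (B), so $w=0$ and $\epsilon=|t|$. All probabilities are now conditioned on $s$, and terms that vanish as $R\to\infty$ are dropped. The filled layers of $s$ will be called sheets. They lie at $0=z_0<z_1<\cdots<z_{N+1}=L+1$ and have gaps $d_k=z_{k+1}-z_k$. A gap is interior if both of its sheets are mobile. Number the bosons in each column from the bottom, and write their positions as $z_k+u_k(r,\tau)$. A boson is at home if $u_k=0$.

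If the cell at $(r,z_k,\tau)$ is not covered by ${\cal F}_2$, then $u_k(r,\tau)=0$. To prove this, extend the frozen layers to $z=\pm\infty$ and work in the $(z,\tau)$ plane of column $r$. The excess $\sum_{z'<z}(\nu_{z'}-s_{z'})$ is constant along any path of cells not covered by ${\cal F}_1$. Going around the covered components as before, we join our cell to $z=-\infty$, where the excess vanishes. The same argument at large $z$ shows that every column has $N$ mobile bosons. By thinness, two given bosons are both at home with probability at least $1/2$.

Now select two sheets in each of at most two independent systems, allowing an in-plane shift of any sheet. Call $(r,\tau)$ active if one of the selected displacements is nonzero there. The cubes of ${\cal F}_2$ meeting these sheets project to a thin family that covers the active points, since a projected cube of side $a$ has at most $4a$ preimages. The chain count gives
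\begin{equation}
\Pr(\mbox{active points link $0$ to distance }T)\le Ce^{-cT},
\label{tail}
\end{equation}
even if spatial steps of length up to 5 are allowed. Also, for at most three given bosons,
\begin{equation}
\Pr(\mbox{at least $j$ jumps in time }T)\le(C\epsilon T/j)^j .
\label{jumps}
\end{equation}
Indeed, multiplying their hopping by $\lambda\ge1$ bounds this probability by $\lambda^{-j}e^{6\epsilon\lambda T}$, which we minimize over $\lambda$.

We also need bounds relative to the probability of a rare event. Fix $k$. Let $Q$ be the event that some boson of sheet $k$ or $k+1$ with $|r|\le2$ is away from home, and let $H_Q$ be $H-E_0$ restricted to $Q$. For an event $F\subset Q$ put $\psi=1_F\Psi_s$. By (\ref{tail}), $\langle\psi,e^{-TH_Q}\psi\rangle\le Ce^{-cT}$. The left side is log-convex in $T$. Letting $T\to\infty$ after $R\to\infty$ therefore gives
\begin{equation}
\|e^{-\tau H_Q}\psi\|\le e^{-c\tau}\|\psi\|,\qquad
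\langle\psi,H_Q\psi\rangle\ge c\|\psi\|^2 .
\label{gap}
\end{equation}
Let $e$ be zero or an in-plane unit lattice vector, and define
\[
Y_e=u_k(0)-u_{k+1}(e),\qquad p_k(j)=\max_e\Pr(Y_e\ge j).
\]
Take $F=\{Y_e\ge j+1\}$ with $j\ge0$. Only hops of two bosons connect $F$ to its complement, so (\ref{eig}) gives $\langle\psi,H_Q\psi\rangle\le C\epsilon\|\psi\|\Pr(Y_e=j)^{1/2}$. Together with (\ref{gap}), this yields
\begin{equation}
p_k(j+1)\le C\epsilon^2p_k(j),\qquad p_k(j)\le(C\epsilon)^{2j}.
\label{ratio}
\end{equation}

The probability that bosons $k$ and $k+1$ of a column are in contact is $q_k=\Pr(Y_0=d_k-1)$. It satisfies
\begin{equation}
q_k\ge\tfrac12(c\epsilon)^{2(d_k-1)}.
\label{lower}
\end{equation}
This is clear for $d_k=1$. Otherwise put $m=d_k-1$. Jensen's inequality, applied to $H-E_0$ with the hopping of the two bosons deleted, shows that they stay at home during $[-m,m]$ with probability at least $\frac12e^{-C\epsilon m}$. To any such trajectory add $m$ steps of a mobile one toward the other during $(-m,0)$, and $m$ steps back during $(0,m)$. Integration over the jump times multiplies the weight by at least $(\epsilon^mm^m/m!)^2e^{-Cm}$. This proves (\ref{lower}).

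Next we relate these probabilities to the pressure, assuming $P>0$. Let $\Omega_L=\lim_R E_0/R^2$. Joining two slabs changes the energy per column by a bounded amount, so $\Omega_L+PL$ is bounded. Along a sequence realizing its lower limit, all large $L$ satisfy
\begin{equation}
\Omega_L-\Omega_{L+1}\le2P,\qquad \Omega_{L-1}-\Omega_L\ge P/2 .
\label{adm}
\end{equation}
Also $N\to\infty$, because $\Omega_L\ge-CN$. Call $\Psi_s$ admissible if (\ref{adm}) holds and $N\ge2$. We shall use the fact that the in-plane energy of two neighboring columns is their total number of bosons minus twice the number of coincidences. A coincidence is a pair of bosons at the same height, one in each column.

Insert an empty site above boson $k$ in every column. This gives a trial state with $L+1$ layers and the same hopping energy. It saves $Kq_k$ per column. It can destroy only coincidences between a boson $i\le k$ in one column and a boson $j>k$ in the other. For each orientation of the bond there are at most $\max(0,Y_e-d_k+1)$ of these. By (\ref{ratio}) and (\ref{adm}),
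\begin{equation}
Kq_k-C\epsilon^2p_k(d_k-1)\le2P .
\label{insert}
\end{equation}

For $d_k\ge2$ we can also remove a layer. In every column, measure whether bosons $k$ and $k+1$ are in contact. If they are not, delete an empty site between them. If they are, delete the site of a mobile one. Both maps are injective, so the result is a normalized mixed trial state.

Its interlayer energy rises only where the two bosons were at distance 2, by at most $Kp_k(d_k-2)$ per column. The only hopping terms lost are those that make or break the contact, and they cost at most $C\epsilon[q_kp_k(d_k-2)]^{1/2}$. Any new hopping terms are nonpositive. Deleted bosons cost at most $Cq_k$, and other lost coincidences at most $Cp_k(d_k)$. Using (\ref{ratio}) and $K\ge\epsilon^2$, we obtain
\begin{equation}
P\le CKp_k(d_k-2).
\label{remove}
\end{equation}

The main step is a comparison with a constant independent of the gap. Take a gap $k$ of width $d$ in one state and a gap $k'$ of width $d'\le d$ in a second, possibly with different $\mu$ and $L$. Suppose that all gaps of both states are at least $\max(2,d'/2)$. Suppose also that the chosen gaps are both interior, or are copies of the same gap. Then
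\begin{equation}
p_k(d'-1)\le Cq'_{k'} .
\label{compare}
\end{equation}
We prove this by exchanging parts of two independent trajectories, a device borrowed from disagreement percolation and cluster swapping~\cite{swap}.

Put $m=d'-1$, $D=\max(2,\lceil d'/2\rceil)$, and $\ell=\lfloor D/2\rfloor-1$. Then
\[
2\ell\le D-2<m,\qquad m/6\le\ell+1\le m .
\]
Write $u=u_k$ and $v=-u_{k+1}$, and define $u',v'$ likewise in the second state. Choose $e$ so that $F=\{u(0,0)+v(e,0)\ge m\}$ has probability $p=p_k(m)$. Let $\Lambda$ be the box $|r|,|\tau|\le T=Bm\ln(1/\epsilon)$, where $B$ is a large constant. Call a probability negligible if it is smaller than the lower bound (\ref{lower}) for $q'_{k'}$.

On $F$, let $I$ be the maximal time interval about 0 during which $Q$ holds. Let $\Gamma$ be the component of the origin in the set where at least one of $u(r,\tau)$, $v(r+e,\tau)$, $u'(r,\tau)$, $v'(r,\tau)$ is nonzero. Points are connected along time and between neighboring columns. By (\ref{tail}), apart from a negligible event, $I$ and $\Gamma$ lie within distance $T/2$ of the origin. Likewise, every boson of sheets $k-1,\ldots,k+2$ with $|r|\le T$ is at home at some time in $[-2T,-T]$.

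The two bosons defining $F$ then make at least $2m$ jumps during their excursions into the gap in $I$. Suppose that any other displacement of these four sheets exceeds $\ell$ in modulus somewhere in $\Lambda$. This includes the same two bosons in the opposite direction or outside $I$. It requires $\ell+1$ further jumps, so by (\ref{jumps}) the probability is at most
\[
CT^2\big[CB\epsilon\ln(1/\epsilon)\big]^{2m+\ell+1}.
\]
Since $\ell+1\ge m/6$, this is negligible for small $\epsilon$, uniformly in $m$. We exclude this event too.

Consider the sums $u(r,\tau)+v(r',\tau)$ in $\Lambda$ for equal or neighboring columns. Because $2\ell<m$, such a sum can now reach $m$ only if $\tau\in I$ and either $r=0$ or $r'=e$. There are boundedly many such pairs, and each sum is a translate of some $Y_{e'}$. By (\ref{gap}), the expectation on $F$ of the total time they spend at or above $m$ is at most
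\[
C\int_0^\infty e^{-c\tau}\sqrt p\,\sqrt p\;d\tau\le Cp .
\]
A sum can exceed $m$ only if it does so at time 0 or jumps from $m$ to $m+1$ as $|\tau|$ grows within $I$. By (\ref{gap}) and (\ref{ratio}), the probability of this together with $F$ is at most
\[
C\epsilon^2p+C\epsilon\int_0^\infty e^{-c\tau}\sqrt p\,\sqrt{\epsilon^2p}\;d\tau\le C\epsilon^2p .
\]
By Markov's inequality, a part of $F$ of probability at least $p/2$, less negligible terms, has two properties. No sum exceeds $m$ in $\Lambda$, and the total time spent at $m$ is at most $C$. Independently, (\ref{tail}) and (\ref{jumps}) show that, with probability at least $1/2$, the corresponding four sheets of the second state have all displacements in $\Lambda$ at most $\ell$ in modulus.

For these pairs of trajectories, exchange $(u(r),v(r+e))$ with $(u'(r),v'(r))$ on $\Gamma$. The exchange preserves $\Gamma$ and is its own inverse. All four fields vanish next to $\Gamma$. Hence it preserves the jump times and the total number of coincidences between bosons with equal labels.

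It remains to check the interactions between different sheets. The outer sheets stay at distance at least $D-2\ell\ge2$ from the exchanged ones, so they play no role. In the first system, every altered column now carries a sum at most $2\ell<d-1$ and has no contact. In the second, every altered column carries a sum at most $m=d'-1$. The hard core is thus respected, and contacts last a total time at most $C$. No coincidence between the two sheets is destroyed, since one would have required a sum greater than $m$. New coincidences only increase the weight.

The product of the two weights is therefore multiplied by at least $e^{-CK}\ge c$. After the exchange, the second system has a contact at the origin. Thus $q'_{k'}\ge c(p/4-Cq'_{k'})$, which is (\ref{compare}).

We can now finish the proof of (B). Consider admissible states with $0<P\le P_*=K/100$. Here $|\mu|\le1/4$, because $P\ge\mu/2$ and $P=0$ for $\mu\le-2\epsilon$. For large $C_0$, Eqs.~(\ref{lower}) and (\ref{insert}) exclude gaps of width 1. Apply (\ref{compare}) to two copies of the smallest gap. For large $C_0$ the second term of (\ref{insert}) is then at most half the first, and
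\begin{equation}
P\ge Kq_k/4\ge cK(c\epsilon)^{2(d_k-1)} .
\label{Plow}
\end{equation}
On the other hand, (\ref{ratio}) and (\ref{remove}) give, for every gap,
\begin{equation}
P\le CK(C\epsilon)^{2(d_k-2)} .
\label{Pup}
\end{equation}
For small $\epsilon$ these bounds imply that no gap is more than twice the smallest. Hence (\ref{compare}) applies to two copies of any gap, and (\ref{Plow}) holds for all $k$.

Suppose that one admissible state, at pressure $P$, has an interior gap $d\ge n+1$. Suppose that another, at pressure $P'$, has an interior gap $d'\le n-1$. The hypotheses of (\ref{compare}) hold, and $d-2\ge d'$. Equations (\ref{remove}), (\ref{ratio}), (\ref{compare}), and (\ref{Plow}) give in turn
\begin{align}
P&\le CKp_k(d')\le CK\epsilon^2p_k(d'-1)\nonumber\\
&\le CK\epsilon^2q'_{k'}\le C\epsilon^2P'\le P'/2 .
\label{separate}
\end{align}
None of these constants depends on $n$.

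Let $P_n$ be the infimum of the pressures in $(0,P_*]$ at which an admissible state has an interior gap at most $n-1$. Put $P_n=P_*$ if there is no such state. By (\ref{Plow}), $P_n\ge cK(c\epsilon)^{2(n-2)}$. An interior gap at least $n+1$ requires $P\le P_n/2$, by (\ref{separate}), or by (\ref{Pup}) when $P_n=P_*$. Therefore, for
\[
P_n/2<P<P_n ,
\]
every interior gap of every admissible state equals $n$, and the two end gaps are at most $2n$. It follows that $N/L\to1/n$, so $1/n$ is a subgradient of $P$ on the whole corresponding interval of $\mu$. Thus $P$ is linear there and $f=1-2/n$. This interval has length $nP_n/2$, which gives the lower bound in (\ref{width}).

For $n\ge3$ the entire plateau lies at lower pressure than the plateau $n=2$, hence below $P_*$. Inside it the mean gap tends to $n$, so some gap is at least $n$. Equation (\ref{Pup}) then gives the upper bound. This proves (B).

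By (\ref{M}), statement (A) establishes the two transition lines of Ref.~\cite{KP} for weak tunneling, with jumps proportional to $\cos\phi_h$ and $\sin\phi_h$. The jump of $f$ skips the value $1/3$, so weak single-ion tunneling cannot produce the observed intermediate plateau. Under (B), each line becomes an infinite family of lines with the same angular dependence. Along an easy axis the plateaus are $M=0,\frac13,\frac12,\frac35,\ldots$. The first nonzero value is the one measured in HoNi$_2$B$_2$C.

We do not claim that pair tunneling is the dominant mechanism in that compound. Its first critical field varies as $1/\cos(\pi/4-\phi_h)$~\cite{can}. This is incompatible with (\ref{M}) and requires a coupling between $\sigma^a$ and $\sigma^b$, such as the biquadratic exchange of Ref.~\cite{KP2}. We have also not determined the states between consecutive plateaus. When both $w$ and $t$ are nonzero, our conclusion is weaker. The term $w$ changes $P$ by at most $|w|$, so by convexity $f=1-2/n+O(|w|/\Delta x_n)$ on the middle half of the $n$th plateau.

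We have shown that tunneling alone can stabilize infinitely many modulated phases of a nearest-neighbor metamagnet at fixed couplings. Equation (\ref{H}) with $w=0$ also describes spin-$\frac12$ Ising ferromagnetic layers with weak antiferromagnetic Heisenberg exchange between them, so (B) covers that system as well. Two consequences can be tested:\\
i) The plateaus accumulate at the saturation field, which is reached without a jump.\\
ii) The $n$th structure has wave vectors at multiples of $2\pi/n$ per layer, and its field interval shrinks exponentially with $n$, as in (\ref{width}).

\end{document}
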